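\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}

\title{The I-MMSE Relationship for Gaussian Channels with Feedback and Memory under Optimal Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document} \maketitle

\begin{abstract}
Han and Song extended the I-MMSE relationship of Guo, Shamai and Verd\'u to Gaussian channels whose input is a smooth function of the past outputs. We extend it to arbitrary measurable feedback and determine exactly which moment of the input energy $A$ is needed. The answer is $\sqrt{A}\log A$ in discrete time, so finite power is more than enough. In continuous time the answer is $A^{3/2}$, and finite power is not enough: every positive continuous function on a compact range of positive signal-to-noise ratios is the mutual information curve of a finite-power feedback system. Finite power does suffice in continuous time if the message set is finite, or if the input has a square-integrably dominated derivative with respect to the channel gain. The last result lowers an exponent $8+\eps$ of Han and Song to the optimal value $2$.
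\end{abstract}

\section{Introduction}

Let a random variable $X$ with finite second moment be observed through the channel $Y=\sqrt{snr}\,X+Z$, where $Z$ is standard normal and independent of $X$. The I-MMSE relationship of Guo, Shamai and Verd\'u~\cite{GSV} is the identity
\begin{equation} \label{classical}
\frac{d}{d\,snr} I(X;Y)=\frac12\,\E[(X-\E[X|Y])^2]
\end{equation}
between mutual information and the minimum mean-square error (MMSE). It also holds for vector and continuous-time channels~\cite{GSV,Zakai}. In the scalar case, Wu and Verd\'u~\cite{WV} showed that finiteness of the mutual information can replace the power constraint.

Feedback and output memory are both described by the system
\begin{equation} \label{dt}
Y_i=\rho\, g_i(W,Y_1^{i-1})+Z_i,\qquad i=1,\dots,n,
\end{equation}
or, in continuous time, by
\begin{equation} \label{ct}
Y(t)=\rho\int_0^t g(s,W,Y_0^s)\,ds+B(t),\qquad t\in[0,T].
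\end{equation}
Here $\rho$ is the gain, $\rho^2=snr$, the $Z_i$ are i.i.d.\ standard normal, $B$ is a standard Brownian motion, and the message $W$ is independent of the noise. We write $I(\rho)=I(W;Y)$, in nats, and denote by
\[
A=\sum_{i=1}^n g_i^2 \qquad\text{or}\qquad A=\int_0^T g^2(s)\,ds
\]
the energy of the input.

It was observed in~\cite{GSV} that (\ref{classical}) fails for such systems, because feedback lets the encoder learn the gain. Han and Song~\cite{HS} restored the identity by adding correction terms built from the pathwise derivative $dg/d\rho$. Their discrete-time theorem needs a differentiable encoder and three moment conditions. Their two continuous-time theorems need, among other things, a moment of order $8+\eps$ for $dg/d\rho$ and a Lipschitz estimate for this derivative. Related formulas were obtained by \"Ust\"unel~\cite{Ustunel} for Malliavin differentiable drifts, and by Sedighizad and Seyfe~\cite{SS} for systems with bounded continuous derivatives. Smoothness is a real restriction, since it excludes encoders that quantize the feedback or compare it with a threshold. By contrast, the formula for $I(\rho)$ itself in terms of the causal MMSE~\cite{Duncan,KZZ} needs only finite power. One would like the same to be true of the derivative, and Section~5.1 of~\cite{HS} asks whether even finite power can be relaxed.

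We answer both questions. Let $\imath$ be the information density of $(W,Y)$, and let $S=\sum_i g_iZ_i$ or $S=\int_0^T g\,dB$. For measurable encoders the relationship takes the form
\begin{equation} \label{main}
I'(\rho)=\E[\imath\,S]=\rho\,\mmse(\rho)+\cC(\rho).
\end{equation}
Here $\mmse(\rho)$ is the noncausal MMSE of the input, and $\cC(\rho)$ is the rate at which information is lost when noise is added to the feedback link alone. Thus $\cC=0$ when there is no feedback or output memory. Our results are as follows.
\begin{enumerate}
\item In discrete time, (\ref{main}) holds at every $\rho>0$ if $\E[\sqrt A\log(e+A)]$ is locally bounded in $\rho$ (Theorem~\ref{thm-dt}).
\item In continuous time, it holds if $\E[A^{3/2}]$ is locally bounded. For a finite message set, $\E[A]<\infty$ is enough (Theorem~\ref{thm-ct}).
\item The pathwise formula of~\cite{HS} holds under finite power and a second-moment bound on $dg/d\rho$ (Theorem~\ref{thm-smooth}).
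\item The functions $\sqrt A\log A$ and $A^{3/2}$ and the second moment in item~3 are all optimal (Theorem~\ref{thm-sharp}). In continuous time, a finite-power system can have any positive continuous function as its mutual information curve (Theorem~\ref{thm-univ}).
\end{enumerate}

The expression $\E[\imath S]$ is an instance of the score representation of Palomar and Verd\'u~\cite{PV}, which they derived for general channels under regularity conditions that permit differentiation under the integral sign. Our contribution is its exact range of validity for (\ref{dt}) and (\ref{ct}). The idea of the proof is that the laws at gains $\rho$ and $\rho+h$ are comparable until the score or the square root of the energy reaches $1/|h|$. If this never happens, the likelihood ratio can be expanded to first order. Differentiability then depends only on the information carried by the remaining rare event. That information is roughly logarithmic in the energy in discrete time and can be linear in it in continuous time, which explains the two thresholds.

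Section~\ref{sec-tools} defines the correction term and develops this localization. Sections~\ref{sec-dt} and~\ref{sec-ct} treat discrete and continuous time. Section~\ref{sec-sharp} proves optimality, and Section~\ref{sec-future} lists some remaining questions. Two auxiliary lemmas are in the Appendix.

\section{Two Ways of Varying the Gain} \label{sec-tools}

\subsection{The model}

The message $W$ has law $\mu$ on a standard Borel space. The function $g$ is measurable and nonanticipative, and has no explicit dependence on $\rho$. We assume throughout that, for each $\rho$ in an open interval $\cJ$, equation (\ref{ct}) has a weak solution with $A<\infty$ almost surely. Let $P_\rho$ be the law of $(W,Y)$ and $\E_\rho$ the corresponding expectation. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2[0,T]$. Under $P_\rho$, put
\[
A_t=\int_0^t g^2(s)\,ds,\qquad S_t=\int_0^t g(s)\,dB(s),\qquad R=\sup_{t\le T}\big(|S_t|+\sqrt{A_t}\big),
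\]
so that $A=A_T$ and $S=S_T$.

Let $Q$ be the product of $\mu$ and Wiener measure. We use Girsanov's theorem in the following form (\cite[Chapter~7]{LS}, applied conditionally on $W$): $P_\rho$ is equivalent to the restriction of $Q$ to $\{A<\infty\}$, and on that set
\begin{equation} \label{girsanov}
\Lambda_\rho(W,Y):=\frac{dP_\rho}{dQ}=\exp\Big(\rho\int_0^T g\,dY-\frac{\rho^2}{2}A\Big).
\end{equation}
In particular the measures $P_\rho$ are mutually equivalent, and
\begin{equation} \label{L}
\frac{dP_{\rho+h}}{dP_\rho}=L_T,\qquad L_t=\exp\Big(hS_t-\frac{h^2}{2}A_t\Big),
\end{equation}
where $(L_t)$ is a $P_\rho$-martingale.

Set $f_\rho(y)=\int\Lambda_\rho(w,y)\,\mu(dw)$ and $\imath_\rho=\log(\Lambda_\rho/f_\rho)$, so that $I(\rho)=\E_\rho[\imath_\rho]$. Directly from the definitions,
\begin{equation} \label{negative}
\E_\rho[e^{-\imath_\rho}]\le1,\qquad \E_\rho[1/f_\rho(Y)]\le1.
\end{equation}
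When $\E_\rho\sqrt A<\infty$, we put
\[
\hat g(s)=\E_\rho[g(s)|Y_0^T],\qquad \bar g(s)=\E_\rho[g(s)|Y_0^s],\qquad \mmse(\rho)=\E_\rho\|g-\hat g\|^2 .
\]

The system (\ref{dt}) is a special case. Take $T=n$, $Y_i=Y(i)-Y(i-1)$, and $g(s)=g_i(W,Y_1^{i-1})$ for $s\in(i-1,i]$. The density (\ref{girsanov}) then depends on the path only through $Y_1^n$. Hence $\imath_\rho$, $I$, $\mmse$, $A$ and $S$ coincide with their discrete-time counterparts.

\subsection{Degrading the feedback link}

Let $0<\rho<\sigma$, $c=\rho/\sigma$ and $\bar c=\sqrt{1-c^2}$. Run the channel at gain $\sigma$, but let the encoder see only a noisy copy $V$ of the output:
\begin{equation} \label{degraded}
\tilde Y(t)=\sigma\int_0^t g(s,W,V_0^s)\,ds+\tilde B(t),\qquad V=c\,\tilde Y+\bar c\,\xi .
\end{equation}
Here $\xi$ is another Brownian motion, independent of $(W,\tilde B)$ and known to the receiver. With $V'=\bar c\,\tilde Y-c\,\xi$ and $\eps=\sqrt{\sigma^2-\rho^2}$, an orthogonal change of variables turns (\ref{degraded}) into
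\begin{equation} \label{rotated}
dV=\rho\,g(s,W,V_0^s)\,ds+dB_1,\qquad dV'=\eps\,g(s,W,V_0^s)\,ds+dB_2 .
\end{equation}
We therefore realize (\ref{degraded}) by taking $(W,V)$ with law $P_\rho$ and an independent Brownian motion $B_2$. Write $I(\sigma;\rho)=I(W;\tilde Y,\xi)$, and define the \emph{correction term} by
\begin{equation} \label{correction}
\cC(\rho)=\lim_{\sigma\downarrow\rho}\frac{I(\sigma)-I(\sigma;\rho)}{\sigma-\rho}
\end{equation}
whenever the limit exists. The two systems in the numerator have the same forward channel and differ only in the feedback link. If $g$ ignores its last argument, the numerator is zero.

The next proposition adapts the incremental channel argument of~\cite{GSV}.

\begin{pr} \label{prop-inc}
Let $\rho>0$, $\E_\rho\sqrt A<\infty$ and $\mmse(\rho)<\infty$. If $I$ is differentiable at $\rho$, then the limit (\ref{correction}) exists and
\[
I'(\rho)=\rho\,\mmse(\rho)+\cC(\rho).
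\]
\end{pr}

\begin{proof}
In (\ref{rotated}), put $X=g-\E[g|V]$ and $U(t)=\eps\int_0^tX\,ds+B_2(t)$. The chain rule and Duncan's theorem~\cite{Duncan}, applied conditionally on $V$, give
\[
I(\sigma;\rho)-I(\rho)=I(X;U|V)=\frac{\eps^2}{2}\int_0^T\E\big[(X(s)-\E[X(s)|V,U_0^s])^2\big]\,ds .
\]
The integral lies between $\E\|X-\E[X|V,U]\|^2$ and $\E\|X\|^2=\mmse(\rho)$. We show that the lower bound tends to the upper bound as $\eps\to0$.

The law of $(X,V,U)$ has relative entropy $\eps^2\E\|X\|^2/2$ with respect to that of $(X,V,B_2)$, so it converges to the latter in total variation. To estimate $X_m=X\one_{\{\|X\|\le m\}}$, one need only consider estimators of norm at most $m$, for which the loss is bounded. Hence
\[
\E\|X_m-\E[X_m|V,U]\|^2\longrightarrow\E\|X_m-\E[X_m|V]\|^2 .
\]
Replacing $X_m$ by $X$ changes the square root of either side by at most $(\E\|X-X_m\|^2)^{1/2}$, so the same convergence holds for $X$. Since $\E[X|V]=0$ and $\eps^2/2\sim\rho(\sigma-\rho)$, we obtain
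\[
I(\sigma;\rho)=I(\rho)+(\sigma-\rho)\rho\,\mmse(\rho)+o(\sigma-\rho),
\]
and the proposition follows.
\end{proof}

\subsection{A localized change of measure}

The real issue is therefore whether $I$ is differentiable. The following lemma gives an exact criterion. It is in the spirit of the classical method of differentiating expectations in regular statistical models~\cite{IH}.

\begin{lem} \label{lem-local}
Fix $\rho\in\cJ$ with $I(\rho)<\infty$. For $h\neq 0$ such that $\rho+h\in\cJ$ and $I(\rho+h)<\infty$, let
\[
D_h=\{|h|R\ge1\},\qquad r_h=\min(1,|h|R),\qquad \Gamma(h)=\E_{\rho+h}[\imath_{\rho+h}\one_{D_h}],
\]
where $R$ is computed at gain $\rho$. Then
\begin{gather}
P_{\rho+h}(D_h)\le e\,P_\rho(D_h), \label{rare}\\
|I(\rho+h)-I(\rho)-\Gamma(h)|\le\E_\rho\big[2|\imath_\rho|r_h+4r_h^2\big]. \label{modulus}
\end{gather}
If moreover $\E_\rho[(1+|\imath_\rho|)R]<\infty$, then
\begin{equation} \label{expansion}
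I(\rho+h)=I(\rho)+h\,\E_\rho[\imath_\rho S]+\Gamma(h)+o(h).
\end{equation}
In that case, for $I$ finite near $\rho$, the formula $I'(\rho)=\E_\rho[\imath_\rho S]$ holds if and only if $\Gamma(h)=o(h)$.
\end{lem}

\begin{proof}
Let $\tau$ be the first time at which the continuous process $|h|(|S_t|+\sqrt{A_t})$ reaches $1$. Then $D_h=\{\tau\le T\}$, and $L_\tau\le e$ on this event. Optional stopping in (\ref{L}) gives (\ref{rare}).

Write $L=L_T$ and $G=D_h^c$. On $G$ we have $|\log L|\le|h|R<1$. Together with $x\log x\le x(x-1)$, this gives
\begin{equation} \label{onG}
|L-1|\le2r_h,\qquad L\log L\le L-1+4r_h^2\qquad\text{on }G.
\end{equation}
Let $\ell=\E_\rho[L|Y]=f_{\rho+h}/f_\rho$. Since $\imath_{\rho+h}=\imath_\rho+\log(L/\ell)$,
\begin{equation} \label{split}
I(\rho+h)-I(\rho)-\Gamma(h)=\E_\rho[(L-1)\imath_\rho\one_G]-\E_\rho[\imath_\rho\one_{D_h}]+\delta,
\end{equation}
where $\delta=\E_\rho[\one_GL\log(L/\ell)]$.

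The inequality $\log x\ge1-1/x$ gives
\[
\delta\ge\E_\rho[\one_G(L-\ell)]\ge P_{\rho+h}(G)-1\ge-e\,P_\rho(D_h).
\]
For an upper bound, let $\ell_G=\E_\rho[L\one_G|Y]\le\ell$. Then $\ell_G\log\ell\ge\ell_G\log\ell_G\ge\ell_G-1$, so by (\ref{onG}),
\begin{align*}
\delta&=\E_\rho[\one_GL\log L]-\E_\rho[\ell_G\log\ell]\\
&\le\E_\rho[\one_G(L-1+4r_h^2)]-\E_\rho[L\one_G]+1=P_\rho(D_h)+4\E_\rho[r_h^2\one_G].
\end{align*}
As $r_h=1$ on $D_h$, we conclude that $|\delta|\le4\E_\rho[r_h^2]$. Now (\ref{modulus}) follows from (\ref{onG}) and (\ref{split}).

Finally, as $h\to0$ we have $(L-1)\one_G/h\to S$, $\one_{D_h}/h\to0$ and $r_h^2/h\to0$ almost surely. All three quotients are bounded in absolute value by $2R$. Dominated convergence in (\ref{split}) gives (\ref{expansion}).
\end{proof}

The criterion is easy to check when the information density has light tails.

\begin{lem} \label{lem-exp}
Suppose that $\E_\rho[\sqrt A\log(e+A)]<\infty$, and that there are $c,M>0$ with $\E_\sigma e^{c|\imath_\sigma|}\le M$ for all $\sigma$ near $\rho$. Then $\imath_\rho S$ is integrable and $I'(\rho)=\E_\rho[\imath_\rho S]$.
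\end{lem}

\begin{proof}
Let $\Psi(x)=x\log(e+x)$. By Lemma~\ref{lem-bdg}, $\E_\rho\Psi(R)<\infty$. Young's inequality $xy\le e^x+\Psi(y)$, valid for $x,y\ge0$, gives
\begin{equation} \label{young}
c\,\E_\rho[|\imath_\rho|R]\le M+\E_\rho\Psi(R)<\infty .
\end{equation}
By (\ref{rare}) and Markov's inequality,
\[
\gamma_h:=P_{\rho+h}(D_h)\le\frac{e\,\E_\rho[\Psi(R)\one_{D_h}]}{\Psi(1/|h|)}=o\Big(\frac{|h|}{\log(1/|h|)}\Big).
\]
Jensen's inequality, conditionally on $D_h$, gives $|\Gamma(h)|\le c^{-1}\gamma_h\log(M/\gamma_h)$, which is $o(h)$. Apply Lemma~\ref{lem-local}.
\end{proof}

\section{The Relationship in Discrete Time} \label{sec-dt}

Our discrete-time theorem has a single hypothesis.

\begin{thm} \label{thm-dt}
In the system (\ref{dt}), let the $g_i$ be arbitrary measurable functions, and suppose that
\begin{equation} \label{cond-dt}
\rho\mapsto\E_\rho\big[\sqrt A\log(e+A)\big]\quad\text{is locally bounded on }\cJ.
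\end{equation}
Then $I$ is finite, locally Lipschitz and differentiable at every point of $\cJ$, and
\begin{equation} \label{formula-dt}
\frac{d}{d\rho}I(W;Y_1^n)=\E_\rho\Big[\imath_\rho\sum_{i=1}^n g_iZ_i\Big].
\end{equation}
For $\rho>0$ the limit (\ref{correction}) exists, and
\begin{equation} \label{formula-dt2}
\frac{d}{d\rho}I(W;Y_1^n)=\rho\sum_{i=1}^n\E_\rho\big[(g_i-\E_\rho[g_i|Y_1^n])^2\big]+\cC(\rho).
\end{equation}
\end{thm}

\begin{proof}
Let $p(y|w)$ and $p(y)$ be the conditional and unconditional Lebesgue densities of $Y=Y_1^n$ at gain $\sigma$. Let $\nu(y)=\prod_i(\pi(1+y_i^2))^{-1}$, a probability density. Since $p(y|w)\le(2\pi)^{-n/2}$,
\[
\frac{p(y|w)}{\nu(y)}\le\big(2(1+|y|^2)\big)^n,\qquad\text{while}\qquad \E_\sigma\Big[\frac{\nu(Y)}{p(Y)}\Big]=1 .
\]
Take $c=1/(4n)$. The Cauchy--Schwarz and Jensen inequalities give
\[
\big(\E_\sigma e^{c\,\imath_\sigma}\big)^2\le\E_\sigma\Big[\Big(\frac{p(Y|W)}{\nu(Y)}\Big)^{2c}\Big]\,\E_\sigma\Big[\Big(\frac{\nu(Y)}{p(Y)}\Big)^{2c}\Big]\le\sqrt2\,\big(1+|\sigma|\,\E_\sigma\sqrt A+\sqrt n\big).
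\]
Also $\E_\sigma e^{-c\,\imath_\sigma}\le1$ by (\ref{negative}). Thus $\E_\sigma e^{c|\imath_\sigma|}$ is locally bounded, and Lemma~\ref{lem-exp} gives (\ref{formula-dt}). By (\ref{young}) and Lemma~\ref{lem-bdg} the derivative is locally bounded, so $I$ is locally Lipschitz.

For $\rho>0$ we have $\rho(g_i-\E_\rho[g_i|Y])=\E_\rho[Z_i|Y]-Z_i$, whence $\mmse(\rho)\le n/\rho^2$. Proposition~\ref{prop-inc} now gives (\ref{formula-dt2}).
\end{proof}

\begin{rem}
Theorem~3.1 of~\cite{HS} assumes that the $g_i$ are differentiable, that $\E[\sup_{\rho\in K}g_i^2]<\infty$ for compact sets $K$, and that two similar bounds hold for $dg_i/d\rho$. The bound on $g_i^2$ alone implies (\ref{cond-dt}). When all those assumptions hold and $\rho>0$, comparison with (\ref{formula-dt2}) shows that the correction terms of~\cite{HS} add up to $\cC(\rho)$. As in~\cite{HS}, taking $W$ to be a message gives the derivative of the directed information of a feedback channel, and taking $W$ to be an input sequence covers channels with input and output memory.
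\end{rem}

\begin{rem}
For nonsmooth encoders the correction cannot be expressed through $dg/d\rho$. Let $W$ be standard normal, $g_1=1$ and $g_2=W\one_{\{Y_1>0\}}$. Write $N$ for the standard normal distribution function. Then
\[
I(\rho)=\tfrac12N(\rho)\log(1+\rho^2),\qquad I(\sigma;\rho)=\tfrac12N(\rho)\log(1+\sigma^2).
\]
So $\cC(\rho)=\frac12N'(\rho)\log(1+\rho^2)>0$, although $dg_i/d\rho=0$ almost surely at each $\rho$.
\end{rem}

\section{The Relationship in Continuous Time} \label{sec-ct}

We first state the theorem for measurable encoders. It requires neither a strong solution nor any smoothness.

\begin{thm} \label{thm-ct}
For the system (\ref{ct}) and a point $\rho\in\cJ$, assume one of the following:
\begin{itemize}
\item[(A)] $\E_\sigma[A^{3/2}]$ is bounded for $\sigma$ near $\rho$;
\item[(B)] $W$ takes finitely many values, and $\E_\rho[A]<\infty$.
\end{itemize}
Then $I$ is differentiable at $\rho$, with $I'(\rho)=\E_\rho[\imath_\rho S]$. If $\rho>0$, the limit (\ref{correction}) exists,
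\begin{equation} \label{formula-ct}
\frac{d}{d\rho}I(W;Y_0^T)=\rho\int_0^T\E_\rho\big[(g(s)-\hat g(s))^2\big]\,ds+\cC(\rho),
\end{equation}
and the correction is given in terms of the causal and noncausal estimates by
\begin{equation} \label{explicit}
\cC(\rho)=\rho\,\E_\rho\|\hat g-\bar g\|^2+\frac{\rho^2}{2}\,\E_\rho\Big[\|g-\bar g\|^2\int_0^Tg(s)\,dB(s)\Big].
\end{equation}
\end{thm}

Below the exponent $3/2$, the following regularity remains.

\begin{pr} \label{prop-holder}
Let $[\alpha,\beta]\subset\cJ$. If $1<p\le3/2$ and $\E_\rho[A^p]$ is bounded on $[\alpha,\beta]$, then $I$ is H\"older continuous of order $2p-2$ there. If $A$ is uniformly integrable under the measures $P_\rho$, $\rho\in[\alpha,\beta]$, then $I$ is continuous on $[\alpha,\beta]$.
\end{pr}

Smoothness of the encoder can replace the extra half moment in (A). Suppose that (\ref{ct}) has strong solutions $Y^\sigma$, $\sigma\in\cJ$, driven by the same pair $(W,B)$, and write
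\[
g^\sigma(w)=g(\cdot,w,Y^\sigma)
\]
for the input that message $w$ would produce in response to the actual output. Let $P$ be the law of $(W,B)$, and let $\bar P=P\times\mu$, with last coordinate $W'$. Put
\begin{equation} \label{replica}
d\bP_\sigma=\frac{\Lambda_\sigma(W',Y^\sigma)}{f_\sigma(Y^\sigma)}\,d\bar P,
\end{equation}
and write $\bE_\sigma$ for its expectation. Under $\bP_\sigma$, the pair $(W,B)$ has law $P$ and $W'$ is drawn from the posterior given $Y^\sigma$. Thus $W$ and $W'$ are conditionally i.i.d.\ given $Y^\sigma$. It\^o integrals involving $W'$ are formed under $\bar P$; they are then defined $\bP_\sigma$-almost surely.

\begin{thm} \label{thm-smooth}
In this setting, fix $\rho\in\cJ$ and assume that
\begin{itemize}
\item[(S1)] $\E_\rho[A]<\infty$ and $Q(A<\infty)=1$;
\item[(S2)] there is a random variable $\kappa=\kappa(W,B)$ with $\E[\kappa^2]<\infty$ such that, almost surely, $\|g^\sigma(w)-g^\rho(w)\|\le\kappa|\sigma-\rho|$ for all $w$ and all $\sigma$ in a fixed neighborhood of $\rho$;
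\item[(S3)] $\bar P$-almost surely, the maps $\sigma\mapsto g^\sigma(W)$ and $\sigma\mapsto g^\sigma(W')$ are differentiable at $\rho$ in $L^2[0,T]$, with derivatives $\dot g$ and $\dot g'$.
\end{itemize}
Then $I$ is differentiable at $\rho$. With $g=g^\rho(W)$, $g'=g^\rho(W')$ and $Y=Y^\rho$,
\begin{equation} \label{formula-smooth}
I'(\rho)=\rho\,\mmse(\rho)+\rho^2\,\E\langle g-\hat g,\dot g\rangle+\rho^2\,\bE_\rho\langle g',\dot g'\rangle-\rho\,\bE_\rho\Big[\int_0^T\dot g'\,dY\Big].
\end{equation}
For $\rho>0$, the last three terms add up to $\cC(\rho)$.
\end{thm}

\begin{rem}
Identity (\ref{formula-smooth}) is the continuous-time formula of~\cite[Section~4]{HS}, with the averages over the posterior written in terms of $W'$. Both theorems there imply our hypotheses. Their Condition~(d) presupposes that $g(s,w,Y_0^s)$ is differentiable in the gain for every $w$. It requires finite power, and a moment of order $8+\eps$ for the supremum of this derivative over $w$ and over compact sets of gains. With exponent $2$, that bound already gives (S2) and (S3), by the mean value theorem and dominated convergence. Either of their Conditions (e) and (g) gives $Q(A<\infty)=1$. Theorem~\ref{thm-smooth} does not need the Lipschitz estimate on the derivative in (d), the peak energy bound (e), or the non-atomicity condition (f). Theorem~\ref{thm-ct} shows, in the other direction, that under (e) no smoothness is needed for (\ref{formula-ct}).

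If $g$ is uniformly Lipschitz in the output path for the supremum norm, Gronwall's inequality gives (S2) with $\kappa$ a constant multiple of $\|g^\rho(W)\|$. For such encoders, finite power is the only moment assumption.
\end{rem}

\subsection{Proof of Theorem~\ref{thm-ct} and Proposition~\ref{prop-holder}}

Under $P_\sigma$ we have $\imath_\sigma=\sigma S+\sigma^2A/2-\log f_\sigma(Y)$. Let $\zeta$ be the larger of the negative parts of $\imath_\sigma$ and $\log f_\sigma(Y)$. By (\ref{negative}),
\begin{equation} \label{ibound}
|\imath_\sigma|\le|\sigma S|+\frac{\sigma^2}{2}A+\zeta,\qquad P_\sigma(\zeta>t)\le2e^{-t}.
\end{equation}
Suppose that $\E_\sigma[A^p]$ is bounded on a bounded set of gains, where $1<p\le3/2$. By Lemma~\ref{lem-bdg} and (\ref{ibound}), $\E_\sigma[R^{2p}]$ and $\E_\sigma|\imath_\sigma|^p$ are bounded on that set. Let $p'=p/(p-1)$. For $\rho$ and $\rho+h$ in the set, H\"older's inequality, (\ref{rare}) and Markov's inequality give
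\begin{equation} \label{gamma}
|\Gamma(h)|\le C\,P_\rho(D_h)^{1/p'}\le C\,|h|^{2p-2}\big(\E_\rho[R^{2p}\one_{D_h}]\big)^{1/p'} .
\end{equation}

\medskip\noindent{\bf Differentiability.} Under (A), take $p=3/2$ and $p'=3$. Then $\E_\rho[(1+|\imath_\rho|)R]<\infty$ by H\"older's inequality, and (\ref{gamma}) gives $\Gamma(h)=o(h)$. Lemma~\ref{lem-local} yields $I'(\rho)=\E_\rho[\imath_\rho S]$.

Under (B), we have $e^{\imath_\sigma}\le1/\mu(\{W\})$, so $\E_\sigma e^{\imath_\sigma}$ is at most the number of messages. By (\ref{negative}), Lemma~\ref{lem-exp} applies with $c=1$ and gives the same conclusion. In both cases (\ref{formula-ct}) follows from Proposition~\ref{prop-inc}.

\medskip\noindent{\bf The correction term.} When $\E_\rho[A]<\infty$, the innovations form of the output density~\cite[Chapter~7]{LS} is
\[
\log f_\rho(Y)=\rho\int_0^T\bar g\,dY-\frac{\rho^2}{2}\|\bar g\|^2 .
\]
Subtracting this from $\log\Lambda_\rho$ gives the pointwise identity of Venkat and Weissman~\cite{VW},
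\begin{equation} \label{pointwise}
\imath_\rho=\rho\int_0^T(g-\bar g)\,dB+\frac{\rho^2}{2}\|g-\bar g\|^2 .
\end{equation}
Multiply by $S$. Both $\imath_\rho S$ and $S\int(g-\bar g)\,dB$ are integrable, hence so is the remaining term. The It\^o isometry and two orthogonal projections give
\[
\E_\rho\Big[S\int_0^T(g-\bar g)\,dB\Big]=\E_\rho\langle g,g-\bar g\rangle=\E_\rho\|g-\bar g\|^2=\mmse(\rho)+\E_\rho\|\hat g-\bar g\|^2 .
\]
Comparison with (\ref{formula-ct}) proves (\ref{explicit}).

\medskip\noindent{\bf Lower moments.} Since $p'\ge2p$ and $r_h\le1$, we have $\E_\rho[r_h^{p'}]\le|h|^{2p}\E_\rho[R^{2p}]$. By H\"older's inequality, the right side of (\ref{modulus}) is at most $C(|h|^{2p-2}+h^2)$, uniformly on $[\alpha,\beta]$. Together with (\ref{gamma}), this proves H\"older continuity.

If $A$ is uniformly integrable, then so is $\imath_\sigma$, by (\ref{ibound}) and $\E_\sigma[S^2]=\E_\sigma[A]$. Then (\ref{rare}) gives $\Gamma(h)\to0$, and (\ref{modulus}) gives continuity. \qed

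\subsection{Proof of Theorem~\ref{thm-smooth}}

We keep the idea of~\cite{HS} of working on one probability space for all gains. Instead of differentiating under the integral sign, we bound the increment of $I$ on both sides by Jensen's inequality, as in the Gibbs--Bogoliubov inequality of statistical mechanics. Throughout, $\sigma$ and $\rho+h$ lie in the neighborhood in (S2) and within distance $1$ of $\rho$.

\medskip\noindent{\bf Step 1: two-sided bounds.} Put
\[
d_\sigma=\sigma\big(g^\sigma(W')-g^\sigma(W)\big),\qquad M_\sigma=\int_0^Td_\sigma\,dB-\frac12\|d_\sigma\|^2 .
\]
By (S1), $\Lambda_\sigma>0$ holds $Q$-almost surely and $\|d_\sigma\|<\infty$ holds $\bar P$-almost surely. Substituting (\ref{ct}) into (\ref{girsanov}) gives
\begin{equation} \label{M}
e^{M_\sigma}=\frac{\Lambda_\sigma(W',Y^\sigma)}{\Lambda_\sigma(W,Y^\sigma)},\qquad e^{-\imath_\sigma}=\int e^{M_\sigma}\,\mu(dw'),\qquad \frac{d\bP_\sigma}{d\bar P}=e^{M_\sigma+\imath_\sigma}.
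\end{equation}
Hence $e^{\imath_\rho-\imath_\sigma}=\bE_\rho[e^{M_\sigma-M_\rho}|W,B]$, and the same holds with $\rho$ and $\sigma$ exchanged. Jensen's inequality gives
\begin{equation} \label{sandwich}
-\bE_\sigma[M_\sigma-M_\rho]\le I(\sigma)-I(\rho)\le-\bE_\rho[M_\sigma-M_\rho].
\end{equation}
Step~2 shows that the expectations here are finite. We also note from (\ref{replica}), (S1) and (S2) that the relative entropies are bounded:
\begin{equation} \label{entropy}
D(\bP_\sigma\|\bar P)=I(\sigma)\le\E_\sigma[\log\Lambda_\sigma]=\frac{\sigma^2}{2}\E_\sigma[A]\le C .
\end{equation}

\medskip\noindent{\bf Step 2: uniform integrability.} Let $u_h=(d_{\rho+h}-d_\rho)/h$ and
\[
X_h=\frac{M_{\rho+h}-M_\rho}{h}=\int_0^Tu_h\,dB-\frac12\langle u_h,d_{\rho+h}+d_\rho\rangle .
\]
By (S2), the norms of $u_h$, $d_{\rho+h}$ and $d_\rho$ are at most $C\Theta$, where
\[
\Theta=\|g^\rho(W)\|+\|g^\rho(W')\|+\kappa .
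\]
The variable $\Theta^2$ is uniformly integrable under the measures $\bP_\sigma$. Indeed, the laws of $\|g^\rho(W)\|$ and $\kappa$ do not depend on $\sigma$. Moreover $\|g^\rho(W')\|\le\|g^\sigma(W')\|+\kappa$, and under $\bP_\sigma$ the variable $\|g^\sigma(W')\|$ has the same law as $\|g^\sigma(W)\|$, which is at most $\|g^\rho(W)\|+\kappa$.

By (\ref{entropy}) and Lemma~\ref{lem-entropy}, every event $F$ satisfies
\[
\bE_\sigma[|X_h|\one_F]\le C\big(\bE_\sigma[\Theta^2\one_F]\big)^{1/2}+C\,\bE_\sigma[\Theta^2\one_F].
\]
So $X_h$ is uniformly integrable under $\bP_\sigma$, jointly in $h$ and $\sigma$.

\medskip\noindent{\bf Step 3: passage to the limit.} Write $\Delta=g'-g$ and $u=\Delta+\rho(\dot g'-\dot g)$. By (S3), $\|u_h-u\|\to0$ almost surely. Hence, in $\bar P$-probability,
\[
X_h\longrightarrow X_0:=\int_0^Tu\,dB-\rho\langle u,\Delta\rangle .
\]
In particular $e^{M_{\rho+h}}\to e^{M_\rho}$ in $\bar P$-probability. These variables have mean $1$, because $\Lambda_\sigma>0$ gives $\E[e^{-\imath_\sigma}]=1$. By Scheff\'e's lemma they converge in $L^1(\bar P)$. By (\ref{M}), it follows that $\imath_{\rho+h}\to\imath_\rho$ in probability, and a second use of Scheff\'e's lemma shows that $\bP_{\rho+h}\to\bP_\rho$ in total variation.

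Consequently the law of $X_h$, under either $\bP_{\rho+h}$ or $\bP_\rho$, converges weakly to the law of $X_0$ under $\bP_\rho$. By Step~2 the means converge as well. Dividing (\ref{sandwich}) by $h=\sigma-\rho$ gives $I'(\rho)=-\bE_\rho[X_0]$.

\medskip\noindent{\bf Step 4: evaluation.} All terms below are integrable, by Step~2 and Lemma~\ref{lem-entropy}. Since $W$ and $W'$ are conditionally i.i.d.\ given $Y$, we have $\bE_\rho\|\Delta\|^2=2\mmse(\rho)$ and, by (\ref{M}), $\bE_\rho[M_\rho]=0$. Therefore
\[
\bE_\rho\int_0^T\Delta\,dB=\rho\,\mmse(\rho).
\]
(For $\rho=0$ this holds because $\bP_0=\bar P$.) So the part $\Delta$ of $u$ contributes $\rho\,\mmse(\rho)$ to $-\bE_\rho[X_0]$.

Next, $\bE_\rho\int\dot g\,dB=0$ and $\bE_\rho[g'|W,B]=\hat g$, so the part $-\rho\dot g$ contributes $\rho^2\E\langle g-\hat g,\dot g\rangle$. Finally $dB-\rho\Delta\,ds=dY-\rho g'\,ds$, so the part $\rho\dot g'$ contributes the last two terms of (\ref{formula-smooth}). The statement about $\cC(\rho)$ follows from Proposition~\ref{prop-inc}. \qed

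\section{Optimality of the Conditions} \label{sec-sharp}

The first theorem of this section shows that (\ref{cond-dt}), Condition (A), the H\"older exponent and the exponent in (S2) cannot be improved.

\begin{thm} \label{thm-sharp}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing. Each system below is defined, and has finite mutual information, for all $\rho\in\R$.
\begin{itemize}
\item[(i)] If $\liminf_{x\to\infty}\Phi(x)/(\sqrt x\log x)=0$, there is a discrete-time system with $n=3$ and $\sup_\rho\E_\rho\Phi(A)<\infty$ for which the right derivative of $I$ at $1$ is $+\infty$.
\item[(ii)] If $\liminf_{x\to\infty}\Phi(x)/x^{3/2}=0$, there is a continuous-time system with $\sup_\rho\E_\rho[A+\Phi(A)]<\infty$ for which the right derivative of $I$ at $1$ is $+\infty$.
\item[(iii)] If $1<p<3/2$, there is a continuous-time system with $\sup_\rho\E_\rho[A^p]<\infty$ for which $I$ is not H\"older continuous at $1$ of any order greater than $2p-2$.
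\item[(iv)] If $1\le q<2$, there is a system satisfying (S1)--(S3), with $\E[\kappa^q]<\infty$ in place of $\E[\kappa^2]<\infty$, for which the right derivative of $I$ at $1$ is $+\infty$.
\end{itemize}
\end{thm}

Combined with Theorems~\ref{thm-dt} and~\ref{thm-ct}, this settles every moment condition on the energy. Local boundedness of $\E_\rho\Phi(A)$ guarantees differentiability for all discrete-time systems if and only if $\liminf\Phi(x)/(\sqrt x\log x)>0$. It does so for all continuous-time systems if and only if $\liminf\Phi(x)/x^{3/2}>0$. Part (i) also shows that the result of~\cite{WV} does not extend to feedback channels.

The second theorem describes all mutual information curves of systems with uniformly integrable energy.

\begin{thm} \label{thm-univ}
Let $0<\alpha<\beta$ and $F:[\alpha,\beta]\to[0,\infty)$. The following are equivalent:
\begin{itemize}
\item[(i)] $F=I$ on $[\alpha,\beta]$ for some continuous-time system whose energy is uniformly integrable under $P_\rho$, $\rho\in[\alpha,\beta]$;
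\item[(ii)] $F$ is continuous, and is either everywhere positive or identically zero.
\end{itemize}
The system can be chosen to have a unique strong solution for every $\rho\in\R$, an input that is pathwise smooth in $\rho$, and
\begin{equation} \label{suppower}
\int_0^T\E\Big[\sup_{\rho\in\R}g^2(s,W,Y_0^s)\Big]ds<\infty .
\end{equation}
\end{thm}

In particular, $I$ may be nowhere differentiable on $[\alpha,\beta]$ even though the power condition of~\cite{HS} holds.

\subsection{An encoder that measures the gain}

Both proofs develop the remark in~\cite{GSV} that an encoder with feedback can make its input depend on the signal-to-noise ratio. Take $T=3$, amplitudes $a_k\ge2$, and weights $\pi_k>0$ with $\sum_{k\ge1}\pi_k\le1$. The encoder works in three stages of unit length.
\begin{enumerate}
\item It sends $0$. A function of the output, which is pure noise, selects an index $K$ with $P(K=k)=\pi_k$. With the remaining probability the encoder stays silent throughout.
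\item It sends the constant $a_K$. The output increment divided by $a_K$ is $\hat\rho=\rho+Z/a_K$, with $Z$ standard normal.
\item It sends a signal that depends only on $(W,K,\hat\rho)$.
\end{enumerate}
The equation is solved stage by stage, so it has a unique strong solution. The output of the first two stages is independent of $W$ and determines $(K,\hat\rho)$. Hence
\begin{equation} \label{sum}
I(\rho)=\sum_{k\ge1}\pi_kI_k(\rho),
\end{equation}
where $I_k(\rho)$ is the mutual information between $W$ and the third-stage output, conditionally on $\hat\rho$ and on $K=k$.

\subsection{Proof of Theorem~\ref{thm-sharp}}

{\bf Part (i).} Choose $a_k\ge4^k$ with $\Phi(2a_k^2)\le2^{-k}a_k\log a_k$, and put $\pi_k=1/(a_k\log a_k)$. Let $W$ be uniform on $[-1,1]$, and send $a_KW\one_{\{\hat\rho>1\}}$ in the third stage. This is a discrete-time system with $A\le2a_K^2$, so $\E_\rho\Phi(A)$ is bounded. We have
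\[
I_k(\rho)=N(a_k(\rho-1))\,J_k(\rho),\qquad J_k(\rho)=I(W;\rho a_kW+Z).
\]
The bound $J_k(\rho)\le\frac12\log(1+\rho^2a_k^2)$ shows that (\ref{sum}) converges. The function $J_k$ is nondecreasing for $\rho\ge0$, and comparison of differential entropies gives
\[
J_k(1)\ge\log(2a_k)-\tfrac12\log(2\pi e)\ge\log a_k-1 .
\]
By Fatou's lemma,
\[
\liminf_{h\downarrow0}\frac{I(1+h)-I(1)}{h}\ge\frac1{\sqrt{2\pi}}\sum_k\pi_ka_k(\log a_k-1)=\infty .
\]

\medskip\noindent{\bf Parts (ii)--(iv).} Let $W=(W_1,W_2,\dots)$ consist of independent uniform signs. Let $m_k=\lfloor a_k^2\rfloor$ and $1\le\lambda_k\le a_k$. Divide the third stage into $m_K$ equal slots, and in slot $j$ send
\[
\sqrt{m_K}\;W_j\,N\big(\lambda_K(\hat\rho-1)\big).
\]
Then $A\le2a_K^2$ on every path. Condition (S3) holds, and the inequality in (S2) holds with $\kappa=\lambda_Ka_K$. With $J(x)=I(W_1;xW_1+Z)$,
\[
I_k(\rho)=m_k\,\E\,J\big(\rho\,N(\lambda_k(\rho-1)+\lambda_kZ/a_k)\big),
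\]
which is nondecreasing for $\rho\ge0$. By (\ref{classical}), $J'$ is positive and continuous on $(0,\infty)$, so $(J\circ N)'$ has a positive minimum on $[-1,2]$. In the increment of $I_k$, keep only the event $|Z|\le1$. This gives an absolute constant $c>0$ such that $I_k(1+h)-I_k(1)\ge c\,a_k^2\lambda_kh$ for $0<h\le1/\lambda_k$. Therefore
\begin{equation} \label{lower}
I(1+h)-I(1)\ge c\,h\sum_{k:\,\lambda_k\le1/h}\pi_ka_k^2\lambda_k .
\end{equation}
In each choice below, $\sum_k\pi_ka_k^2<\infty$, so the power is bounded and $I$ is finite.

For (ii), choose $a_k\ge2^k$ with $\Phi(2a_k^2)\le2^{-k}a_k^3$, and put $\lambda_k=a_k$ and $\pi_k=a_k^{-3}$. Then $\E_\rho\Phi(A)$ is bounded, and every term of the sum in (\ref{lower}) equals $1$.

For (iii), put $a_k=\lambda_k=2^k$ and $\pi_k=k^{-2}a_k^{-2p}$. Then $\E_\rho[A^p]$ is bounded. At $h=2^{-k}$, the right side of (\ref{lower}) is at least $c\,k^{-2}h^{2p-2}$.

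For (iv), put $a_k=2^k$, $\lambda_k=a_k^{2/q-1}$ and $\pi_k=k^{-2}a_k^{-2}$. Then $\E[\kappa^q]=\sum_kk^{-2}<\infty$, while $\sum_k\pi_ka_k^2\lambda_k=\sum_kk^{-2}2^{k(2/q-1)}=\infty$. \qed

\subsection{Proof of Theorem~\ref{thm-univ}}

Assume (i). Continuity follows from Proposition~\ref{prop-holder}. Suppose that $I(\rho)=0$ for some $\rho\in[\alpha,\beta]$. Then $W$ and $Y$ are independent under $P_\rho$, and taking expectations in (\ref{pointwise}) shows that $g=\bar g$. So the density (\ref{L}) is a function of $Y$ alone, and $W$ and $Y$ are independent at every gain. This proves (ii).

Assume (ii). If $F=0$, take $g=0$. Otherwise let $W_1,W_2,\dots$ be independent standard normal variables. Divide the third stage into $m_K$ equal slots, and in slot $j$ send $\sqrt{b_K(\hat\rho)/\pi_K}\;W_j$. The integers $m_k$ and the smooth positive functions $b_k$ are chosen below. The $k$th term of (\ref{sum}) is the continuous function
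\begin{equation} \label{Gk}
G_k(\rho)=\frac{\pi_km_k}{2}\,\E\log\Big(1+\frac{\rho^2\,b_k(\rho+Z/a_k)}{\pi_km_k}\Big).
\end{equation}

We choose the parameters recursively, so that each term supplies about half of what is still missing. Put $F_0=F$, and suppose that $F_{k-1}$ is positive and continuous on $[\alpha,\beta]$. Choose a smooth, positive, uniformly continuous function $b_k$ on $\R$ such that
\[
0.9\,F_{k-1}(x)\le x^2b_k(x)\le1.1\,F_{k-1}(x)\quad\text{on }[\alpha,\beta],\qquad \sup_{\R}b_k\le2\alpha^{-2}\max F_{k-1}.
\]
Next choose $a_k\ge2$ so large that
\[
0.4\,F_{k-1}(\rho)\le\frac{\rho^2}{2}\,\E\,b_k(\rho+Z/a_k)\le0.6\,F_{k-1}(\rho)\quad\text{on }[\alpha,\beta],
\]
and put $\pi_k=2^{-k}a_k^{-2}$. As $m_k\to\infty$, the function (\ref{Gk}) converges uniformly on $[\alpha,\beta]$ to the middle expression. So we can fix $m_k$ with $\frac14F_{k-1}\le G_k\le\frac34F_{k-1}$. Then $F_k=F_{k-1}-G_k$ is positive and continuous, and $F_k\le\frac34F_{k-1}$.

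It follows that $F_k\le(3/4)^kF$, so $I=\sum_kG_k=F$ on $[\alpha,\beta]$. The input is pathwise smooth in $\rho$, because $K$ does not depend on $\rho$ and $\hat\rho=\rho+Z/a_K$. Finally, the left side of (\ref{suppower}) is at most
\[
\sum_k\big(\pi_ka_k^2+\sup b_k\big)\le1+8\alpha^{-2}\max F .
\]
This proves (\ref{suppower}), which implies uniform integrability of the energy. \qed

\section{Remaining Questions} \label{sec-future}

{\bf Finite message sets.} For a finite message set, Lemma~\ref{lem-exp} gives $I'(\rho)=\E_\rho[\imath_\rho S]$ whenever $\E_\rho[\sqrt A\log(e+A)]<\infty$. The example in Theorem~\ref{thm-sharp}(i) uses a continuous message, and we have not determined whether the logarithm is needed for finite ones.

\medskip\noindent{\bf Information rates.} All our results concern a fixed horizon. The limiting version proposed in~\cite{HS} would require control of the remainder in (\ref{expansion}), divided by the horizon, uniformly as the horizon grows. Our estimates do not provide this.

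\section*{Appendix} \appendix

\section{Auxiliary Lemmas}

The first lemma is the Burkholder--Davis--Gundy inequality for moderate functions~\cite[Chapter~IV, Section~4]{RY}, applied to the continuous local martingale $(S_t)$, whose quadratic variation is $(A_t)$.

\begin{lem} \label{lem-bdg}
Let $\Psi$ be continuous and increasing on $[0,\infty)$, with $\Psi(0)=0$ and $\Psi(2x)\le C\Psi(x)$. Then $\E_\rho\Psi(R)\le C_\Psi\,\E_\rho\Psi(\sqrt A)$, where $C_\Psi$ depends only on $\Psi$.
\end{lem}

The second is a standard use of the entropy inequality.

\begin{lem} \label{lem-entropy}
Let $B$ be a Brownian motion under $\bar P$, and let $u$ be progressively measurable with $\|u\|<\infty$ almost surely. If a probability measure $\bP$ satisfies $D(\bP\|\bar P)\le H<\infty$, then for every event $F$,
\[
\bE\Big[\one_F\Big|\int_0^Tu\,dB\Big|\Big]\le\Big(2(H+\log3)\,\bE[\one_F\|u\|^2]\Big)^{1/2}.
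\]
\end{lem}

\begin{proof}
We may assume that the right side is finite. For $\lambda>0$, let
\[
X=\one_F\Big(\lambda\Big|\int_0^Tu\,dB\Big|-\frac{\lambda^2}{2}\|u\|^2\Big).
\]
The stochastic exponentials of $\pm\lambda\int u\,dB$ have $\bar P$-mean at most $1$, so $\int e^X\,d\bar P\le3$. The entropy inequality $\bE X\le D(\bP\|\bar P)+\log\int e^X\,d\bar P$ gives
\[
\bE\Big[\one_F\Big|\int_0^Tu\,dB\Big|\Big]\le\frac{H+\log3}{\lambda}+\frac\lambda2\,\bE[\one_F\|u\|^2].
\]
Take the infimum over $\lambda$.
\end{proof}

\end{document}
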